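\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\btau}{\bar{\tau}}
\newcommand{\plan}[2]{\langle #1_{\upharpoonright #2}\rangle}
\newcommand{\nego}{\mathrm{nego}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pptn}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rek}{Remark}
\newtheorem{ex}{Example}

\title{Subgame Perfection in Mean-payoff Games: a Short Proof}
\author{Claude}
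\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brice, Raskin and van den Bogaard characterized the plays of subgame-perfect
equilibria in mean-payoff games by a computable fixed point, and deduced that
the constrained existence problem for such equilibria is decidable. We give a
short proof of their theorem. Its main step compresses an arbitrary credible
threat into a certificate of polynomial size, by one application of memoryless
determinacy to an ordinary zero-sum mean-payoff game. The certificates are
described by linear inequalities, so the same argument yields the later
$\mathbf{NP}$ upper bound and the piecewise linearity of the negotiation
function.
\end{abstract}

\section{Introduction}

A Nash equilibrium of a sequential game may be held together by threats that
nobody would want to carry out. A \emph{subgame-perfect equilibrium} (SPE) has
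no such defect: it remains a Nash equilibrium after every history. An
\emph{$\epsilon$-SPE} relaxes this condition, by tolerating deviations that
gain at most $\epsilon$.

We consider games played forever on a finite graph, each player maximizing a
mean-payoff. Such a game may have no SPE, it may have a continuum of SPE
outcomes, and its SPEs may need infinite memory. Brice, Raskin and van den
Bogaard~\cite{BRB21} nevertheless obtained an effective description: the
$\epsilon$-SPE plays are those that are consistent with the least
$\epsilon$-fixed point of a \emph{negotiation function}. That point can be
computed, and one can decide in doubly exponential time whether some
$\epsilon$-SPE has its outcome between two given thresholds. They later lowered
the bound to $\mathbf{NP}$~\cite{BRB22}.

\medskip\noindent\textbf{Contributions.~}
We give a simpler proof of all these statements (Theorem~\ref{thm_main}). The
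statements themselves are not new. We use two classical tools without proof:
the memoryless determinacy of one-dimensional zero-sum mean-payoff games, and
the basic theory of linear inequalities.

The difficulty of the subject is that the players who punish a deviator must
keep his payoff low while meeting their own requirements, which depend on the
vertices visited. This looks like a multidimensional objective, and it is
treated as one in~\cite{BRB21}. Our proof rests on the following observation.
Suppose that a play meets all requirements, and let $S$ be its set of vertices.
Then the punishers may move freely inside $S$ for any finite time, because they
can rejoin that play from wherever they are. So we let them \emph{announce} such
a set $S$ after each deviation, and require them to stay in it. What remains is
a finite zero-sum game about the deviator's payoff alone.

A memoryless strategy in that game selects one set, and one way of moving inside
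it, for each vertex. We call this a \emph{code}, and show that credible threats
and codes exist under exactly the same conditions (Theorem~\ref{thm_code}). Once
the combinatorial part of a code is fixed, the rest is a linear system of
polynomial size in which the requirements are unknowns
(Theorem~\ref{thm_linear}). Hence optimal threats exist, and fixed points are
found by linear programming.

\medskip\noindent\textbf{Related works.~}
The proof in~\cite{BRB21}, revised in~\cite{BRB23}, starts from an infinite
\emph{abstract} negotiation game that goes back to Flesch and
Predtetchinski~\cite{FP17}. It builds a finite \emph{concrete} game with one
dimension per player and one more, solves it through Borel determinacy and
Kopczy\'nski's theorem~\cite{Kop06}, and studies how the resulting polytopes
vary with the requirements.

The closest work is~\cite{BRB22}, which builds on those results. It bounds the
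bit size of the least fixed point, and certifies fixed points with a third game,
the \emph{reduced} negotiation game. This line of work is collected in Brice's
thesis~\cite{Bri26a} and surveyed in~\cite{Bri26b}; we know of no other proof.
Our codes are close relatives of the certificates of~\cite{BRB22}, which also
attach to each vertex a long temporary punishment followed by an acceptable
play. The gain is in how they are obtained: one ordinary mean-payoff game
replaces the three negotiation games, and neither the analysis of polytopes nor
a separate size bound is needed.

Several other ingredients are borrowed. Requirements and negotiation come
from~\cite{BRB21}, and our proof of Theorem~\ref{thm_spe} is a condensed form of
the argument by resets given there. Temporary punishments also appear there, in
the game that we use as an example. The words \emph{code}, \emph{stick} and
\emph{carrot} refer to Abreu's punishments in repeated
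games~\cite{Abr86,Abr88}. Games in which a Prover commits to information about
the future, and a Challenger tests it, were applied to SPEs by
Meunier~\cite{Meu16}. Plays are summarized by their sets of vertices, and
checked with a deviation graph, in the study of parity games
in~\cite{BRB22p}. Finally, Lemma~\ref{lm_plays} is due in substance to
Chatterjee et al.~\cite{CDEHR10} and, as a linear program, to Ummels and
Wojtczak~\cite{UW11}; we include a proof.

\medskip\noindent\textbf{Structure of the paper.~}
Sect.~\ref{sec_background} and~\ref{sec_nego} fix the definitions.
Sect.~\ref{sec_link} relates $\epsilon$-SPEs to $\epsilon$-fixed points.
Sect.~\ref{sec_codes} contains the main step, from threats to codes.
Sect.~\ref{sec_analysis} turns codes into linear systems, and
Sect.~\ref{sec_conclusion} derives the main theorem. Proofs that are not given
on the spot are in the appendices.

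\section{Background}\label{sec_background}

\begin{defi}[Game, play, history]
A \emph{game} $G=(\Pi,V,(V_i)_{i\in\Pi},E,\mu)$ has a finite set $\Pi$ of
players and a finite directed graph $(V,E)$ in which every vertex has a
successor. The sets $V_i$ partition $V$, and player $i$ \emph{controls} $V_i$.
\emph{Histories} are nonempty finite paths, and \emph{plays} are infinite paths.
Each play $\rho$ has an \emph{outcome} $\mu(\rho)\in\R^\Pi$, whose coordinate
$\mu_i(\rho)$ is the \emph{payoff} of player $i$.
\end{defi}

We write $\Occ(\rho)$ for the set of vertices of a play or history $\rho$,
$\Inf(\rho)$ for those that occur infinitely often, and $\last(h)$ for the last
vertex of a history $h$. All our games are \emph{prefix-independent}: a play has
the same outcome as its suffixes.

\begin{defi}[Mean-payoff game]
In a \emph{mean-payoff game}, the edges carry weights $\pi:E\to\Q^\Pi$, and
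$\mu_i(\rho)=\liminf_{n}\frac1n\sum_{k<n}\pi_i(\rho_k\rho_{k+1})$.
\end{defi}

\begin{defi}[Strategy profile, deviation]
A \emph{strategy profile} $\bsigma$ from $v$ maps each history $h$ starting in
$v$ to a successor $\bsigma(h)$ of $\last(h)$. Following $\bsigma$ after $h$
produces a play starting in $\last(h)$, the \emph{planned play}
$\plan{\bsigma}{h}$. Moving after $h$ to a vertex other than $\bsigma(h)$ is a
\emph{deviation} of the player who controls $\last(h)$. A history or play from
$v$ is \emph{compatible with $\bsigma_{-i}$} if no player other than $i$
deviates in it.
\end{defi}

\begin{defi}[$\epsilon$-SPE]
Let $\epsilon\geq0$. A profile $\bsigma$ from $v_0$ is an \emph{$\epsilon$-SPE}
if $\mu_i(\eta)\leq\mu_i(\plan{\bsigma}{h})+\epsilon$ for every history $h$ from
$v_0$, every player $i$, and every play $\eta$ that extends $h$ with no further
deviation of a player other than $i$. We then call $\plan{\bsigma}{v_0}$ an
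\emph{$\epsilon$-SPE play}. An SPE is a $0$-SPE.
\end{defi}

We need one result on zero-sum games. A strategy is \emph{memoryless} if its
choice depends only on the current vertex.

\begin{pptn}[Ehrenfeucht and Mycielski~\cite{EM79}]\label{pptn_em}
Let a minimizer and a maximizer share the vertices of a finite graph with real
edge weights, no dead end, and a given initial vertex. There is a number $\nu$
such that the maximizer has a memoryless strategy ensuring that the limit
inferior of the average weight is at least $\nu$, and the minimizer has one
ensuring that the limit superior is at most $\nu$.
\end{pptn}

We also use Fourier--Motzkin elimination, which shows that the projection of a
polyhedron is a polyhedron, and the fact that rational linear programs can be
solved in polynomial time~\cite{Sch86}. All our linear inequalities are
non-strict.

\section{Requirements and negotiation}\label{sec_nego}

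\begin{defi}[Requirement, consistency]
A \emph{requirement} is a map $\lambda:V\to\R\cup\{\pm\infty\}$. A play $\rho$
is \emph{$\lambda$-consistent} if $\mu_j(\rho)\geq\lambda(u)$ for every player
$j$ and every $u\in\Occ(\rho)\cap V_j$.
\end{defi}

\begin{defi}[Threat]
Let $\alpha\in\R$. An \emph{$(i,\lambda,\alpha)$-threat} from $v$ is a profile
$\btau$ from $v$ such that:
\begin{itemize}
\item $\plan{\btau}{h}$ is $\lambda$-consistent for every history $h$ compatible
with $\btau_{-i}$;
\item $\mu_i(\eta)\leq\alpha$ for every play $\eta$ compatible with
$\btau_{-i}$.
\end{itemize}
\end{defi}

\begin{defi}[Negotiation function, steady negotiation]
For $v\in V_i$, and with $\inf\emptyset=+\infty$, let
\[
\nego(\lambda)(v)=\inf\{\alpha\in\R \mid
\text{there is an $(i,\lambda,\alpha)$-threat from $v$}\}.
\]
The game has \emph{steady negotiation} if each of these sets is empty or has a
minimum.
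\end{defi}

\begin{rek}
In the terms of~\cite{BRB21}, the first condition on a threat says that
$\btau_{-i}$ is $\lambda$-rational assuming $\tau_i$, and the second that the
supremum of player $i$'s payoffs against $\btau_{-i}$ is at most $\alpha$. So
$\nego$ is the function defined there, and steady negotiation in the sense of
that paper implies it in ours.
\end{rek}

The function $\nego$ is monotone, since raising $\lambda$ removes threats.
Looking at the first planned play of a threat shows that
$\lambda\leq\nego(\lambda)$. We call $\lambda$ an \emph{$\epsilon$-fixed point}
if moreover $\nego(\lambda)\leq\lambda+\epsilon$; the constant $+\infty$ is one.
Let $\lambda^*$ be the pointwise infimum of all $\epsilon$-fixed points. For each
of them we have $\nego(\lambda^*)\leq\nego(\lambda)\leq\lambda+\epsilon$. Taking
the infimum shows that $\lambda^*$ is the \emph{least $\epsilon$-fixed point}.

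\section{Link between negotiation and SPEs}\label{sec_link}

The continuations of an $\epsilon$-SPE are threats. Conversely, threats can be
assembled into an $\epsilon$-SPE, provided that a player who keeps deviating
eventually faces a single one. For that, it suffices to replace the threat
against him only by a strictly harsher one.

\begin{thm}[App.~\ref{pf_spe}]\label{thm_spe}
In a prefix-independent game, every $\epsilon$-SPE play is
$\lambda^*$-consistent. Under steady negotiation, every $\lambda^*$-consistent
play is an $\epsilon$-SPE play.
\end{thm}

\section{Codes and the announcement game}\label{sec_codes}

From now on, $G$ is a mean-payoff game. In this section we fix a player $i$, a
requirement $\lambda$ and a real $\alpha$.

\subsection{Codes}

\begin{defi}[Good play, good set]
A play $\rho$ is \emph{good} if it is $\lambda$-consistent and
$\mu_i(\rho)\leq\alpha$. The set $\Occ(\rho)$ is then called \emph{good} too.
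\end{defi}

\begin{defi}[Code]
An \emph{$(i,\lambda,\alpha)$-code} consists of a set $W\subseteq V$ and, for
each $w\in W$, a good set $S_w\ni w$ and a map $s_w:S_w\to S_w$ that sends each
vertex to one of its successors. It must satisfy two conditions.
\begin{itemize}
\item[(C1)] For each $w\in W$, all successors of the vertices of $S_w\cap V_i$
belong to $W$.
\item[(C2)] The \emph{deviation graph} has no cycle of positive total weight.
\end{itemize}
The vertices of the deviation graph are the pairs $(w,u)$ with $w\in W$ and
$u\in S_w$. There is an edge from $(w,u)$ to $(w,s_w(u))$ and, if $u\in V_i$, to
$(u',u')$ for each successor $u'\neq s_w(u)$ of $u$. An edge from $(w,u)$ to
$(w',u')$ \emph{projects} to the edge $uu'$ of $G$, and has weight
$\pi_i(uu')-\alpha$.
\end{defi}

A code is used as follows. When player $i$ deviates to $w$, the players follow
$s_w$ for a long time (the \emph{stick}), and then join a good play with vertex
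set $S_w$ (the \emph{carrot}). The carrots make the threat credible, and the
sticks defeat a player who never stops deviating.

\begin{ex}
The following game is taken from~\cite{BRB21}. Player $1$ controls $a$ and
player $2$ controls $b$. The weights are $\pi(aa)=(0,1)$, $\pi(bb)=(1,0)$ and
$\pi(ab)=\pi(ba)=(2,2)$. Take $i=2$, $\alpha=1$ and $\lambda$ constantly $1$.
The play $(abbb)^\omega$ has outcome $(\frac32,1)$, so $\{a,b\}$ is good. Let
$W=S_a=S_b=\{a,b\}$, and let $s_a$ and $s_b$ send both vertices to $a$. The
simple cycles of the deviation graph are loops of weight $0$ or $-1$, so this is
a code. Both phases matter: the stick $a^\omega$ is not $\lambda$-consistent,
and against the carrot alone player $2$ could produce $(ab)^\omega$.
\end{ex}

\subsection{The announcement game}

To extract a code from a threat, we use an auxiliary game.

\begin{defi}[Announcement game]
Let $\F$ be a nonempty family of good sets, whose union $W$ contains all
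successors of the vertices of $W\cap V_i$. The \emph{announcement game} on $\F$
opposes \emph{Prover}, who minimizes the average weight, to \emph{Challenger}.
Challenger first chooses a position $(S,u)$ with $u\in S\in\F$. Then, forever:
\begin{itemize}
\item at $(S,u)$, Prover \emph{proposes} a successor $u'\in S$ of $u$, by moving
to $(S,u,u')$;
\item at $(S,u,u')$, Challenger may \emph{accept}, by moving to $(S,u')$ with
weight $\pi_i(uu')-\alpha$; if $u\in V_i$, he may instead \emph{deviate}, by
moving to a successor $w\neq u'$ of $u$ with weight $\pi_i(uw)-\alpha$;
\item at $w\in W$, Prover \emph{announces} a set $S'\in\F$ containing $w$, by
moving to $(S',w)$.
\end{itemize}
All other moves have weight $0$.
\end{defi}

This game is finite, has no dead end, and carries a single weight function.
Prover can keep the mean-payoff at most $0$ by imitating a threat.
Proposition~\ref{pptn_em} lets her do so without memory, and her memoryless
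strategy is a code.

\begin{thm}[App.~\ref{pf_code}]\label{thm_code}
There is an $(i,\lambda,\alpha)$-threat from $v$ if and only if there is an
$(i,\lambda,\alpha)$-code with $v\in W$.
\end{thm}

\section{Analysis of the negotiation function}\label{sec_analysis}

We now express the existence of a code by linear inequalities, starting with the
outcomes of plays.

\begin{defi}[Play shape]
A \emph{play shape} is a pair $(g,K)$, where $g$ is a history with at most
$|V|^2$ edges, and $K\subseteq\Occ(g)$ contains $\last(g)$ and induces a
strongly connected subgraph. A play $\rho$ \emph{has} that shape if it starts in
the same vertex as $g$, and satisfies $\Occ(\rho)=\Occ(g)$ and
$\Inf(\rho)\subseteq K$.
\end{defi}

A \emph{unit circulation} on $K$ is a map $f:E\cap K^2\to\R_{\geq0}$ of total
sum $1$ whose inflow equals its outflow at each vertex. We write
$\pi_k\cdot f=\sum_e\pi_k(e)f(e)$. Let $L_K(z)$ be the following linear system,
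in the unknowns $z\in\R^\Pi$ and $(f^j)_{j\in\Pi}$:
\[
f^j\text{ is a unit circulation on }K,\qquad
z_j=\pi_j\cdot f^j,\qquad z_k\leq\pi_k\cdot f^j\qquad(j,k\in\Pi).
\]

\begin{lm}[App.~\ref{pf_plays}]\label{lm_plays}
Every play has a shape. A vector $z$ is the outcome of a play of shape $(g,K)$
if and only if $L_K(z)$ holds for some $(f^j)_j$.
\end{lm}

So the outcomes of the $\lambda$-consistent plays of shape $(g,K)$ are described
by the system
\[
L_{g,K}(\lambda,z):\qquad L_K(z),\qquad
\lambda(u)\leq z_j\quad(j\in\Pi,\ u\in\Occ(g)\cap V_j).
\]
An inequality in which $\lambda(u)$ is $-\infty$ or $+\infty$ is read as true or
false, respectively.

\begin{defi}[Code shape]
A \emph{code shape} for $(i,v)$ consists of a set $W\ni v$ and, for each
$w\in W$, a play shape $(g_w,K_w)$ with $w\in S_w:=\Occ(g_w)$ and a map
$s_w:S_w\to S_w$ along edges, such that (C1) holds. Its \emph{system} is
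\begin{align*}
&L_{g_w,K_w}(\lambda,z^w),\qquad z^w_i\leq\alpha
&&\text{for each }w\in W,\\
&p(w,u)\geq\pi_i(uu')-\alpha+p(w',u')
&&\text{for each edge $(w,u)\to(w',u')$ of the deviation graph.}
\end{align*}
The auxiliary unknowns are the reals $p(w,u)$ and, separately for each $w$, the
vector $z^w$ and its circulations.
\end{defi}

Code shapes have polynomial size. One can recognize them, and write their
systems, in polynomial time. Each system is linear jointly in $\lambda$,
$\alpha$ and the auxiliary unknowns.

\begin{thm}\label{thm_linear}
There is an $(i,\lambda,\alpha)$-threat from $v$ if and only if the system of
some code shape for $(i,v)$ has a solution with these values of $\lambda$ and
$\alpha$.
\end{thm}

\begin{proof}
By Lemma~\ref{lm_plays}, a set $S_w$ is good if and only if the first line is
solvable for some play shape with $\Occ(g_w)=S_w$. The second line implies (C2),
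by summation along a cycle. Conversely, under (C2) it is satisfied by taking for
$p(w,u)$ the largest weight of a finite, possibly empty, path from $(w,u)$. Now
apply Theorem~\ref{thm_code}.
\end{proof}

\begin{cor}\label{cor_steady}
For all $i$, $\lambda$ and $v$, the set of reals $\alpha$ that admit an
$(i,\lambda,\alpha)$-threat from $v$ is empty or has a minimum. In particular,
mean-payoff games have steady negotiation.
\end{cor}

\begin{proof}
That set is a finite union of projections of polyhedra, hence closed. It is
bounded below by the least weight.
\end{proof}

The next corollary recovers another theorem of~\cite{BRB21}, although our
algorithm does not use it.

\begin{cor}
On $\R^V$, the map $\lambda\mapsto\nego(\lambda)(v)$ is piecewise linear
(possibly with value $+\infty$), and an expression of it can be computed in
doubly exponential time.
\end{cor}

\begin{proof}
Eliminate the auxiliary unknowns of each system by the Fourier--Motzkin method.
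As $\alpha$ is only constrained from below, the result has the form
$\lambda\in P$ and $\alpha\geq\max_r\ell_r(\lambda)$, with $P$ a polyhedron and
the $\ell_r$ affine. Then $\nego(\lambda)(v)$ is the least of these maxima over
the shapes with $\lambda\in P$. There are exponentially many shapes and
polynomially many eliminations per shape. Each elimination at most squares the
number of inequalities, and multiplies the bit size of their coefficients by a
constant.
\end{proof}

\section{Conclusion: algorithm and complexity}\label{sec_conclusion}

An instance of the \emph{$\epsilon$-SPE constrained existence problem} consists
of a mean-payoff game, a vertex $v_0$, a rational $\epsilon\geq0$ and two
vectors $x,y\in\Q^\Pi$. It asks whether some $\epsilon$-SPE play $\xi$ from
$v_0$ satisfies $x\leq\mu(\xi)\leq y$.

By Theorem~\ref{thm_spe} and Corollary~\ref{cor_steady}, the $\epsilon$-SPE
plays are the $\lambda^*$-consistent ones. Equivalently, they are the plays
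consistent with \emph{some} $\epsilon$-fixed point.

An $\epsilon$-fixed point never takes the value $-\infty$, because $\nego$ is
bounded below by the least weight. By Corollary~\ref{cor_steady}, a requirement
$\lambda$ that is finite on a set $D$ and equal to $+\infty$ elsewhere is an
$\epsilon$-fixed point if and only if, for all $i$ and $v\in D\cap V_i$, there
is an $(i,\lambda,\lambda(v)+\epsilon)$-threat from $v$.

Define a \emph{guess} to be a set $D\subseteq V$ together with a code shape for
$(i,v)$, for all $i$ and $v\in D\cap V_i$. Take the conjunction of the systems
of those shapes, with disjoint auxiliary unknowns, with
$\alpha=\lambda(v)+\epsilon$ in the system for $v$, and with $\lambda=+\infty$
outside $D$. This is one linear system of polynomial size, in which the values
$\lambda(v)$ for $v\in D$ are unknowns. By Theorem~\ref{thm_linear}, as the
guess varies, the solutions $\lambda$ are exactly the $\epsilon$-fixed points.

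To compute $\lambda^*(v)$, minimize $\lambda(v)$ by linear programming for each
of the exponentially many guesses with $v\in D$. Keep the least result, or
$+\infty$ if no system is solvable.

To solve the constrained existence problem, choose nondeterministically a guess
and a play shape $(g,K)$ with $g$ starting in $v_0$. Add the constraints
$L_{g,K}(\lambda,z)$ and $x\leq z\leq y$, and test solvability in polynomial
time. By Lemma~\ref{lm_plays}, some choice succeeds exactly when the instance is
positive. We have proved the main theorem.

\begin{thm}\label{thm_main}
In a mean-payoff game, for every $\epsilon\geq0$, the $\epsilon$-SPE plays are
exactly the plays consistent with the least $\epsilon$-fixed point $\lambda^*$
of the negotiation function. For rational $\epsilon$, the requirement
$\lambda^*$ can be computed in exponential time. The $\epsilon$-SPE constrained
existence problem is in $\mathbf{NP}$; in particular it is decidable, and in
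$2$-\textsc{ExpTime}.
\end{thm}

The $\mathbf{NP}$ bound matches the hardness result of~\cite{BRB21}.

\appendix

\section{Proof of Theorem~\ref{thm_spe}}\label{pf_spe}

\noindent\textbf{Theorem~\ref{thm_spe}.} \emph{In a prefix-independent game,
every $\epsilon$-SPE play is $\lambda^*$-consistent. Under steady negotiation,
every $\lambda^*$-consistent play is an $\epsilon$-SPE play.}

\begin{proof}
\emph{From an equilibrium to a fixed point.}
Let $\bsigma$ be an $\epsilon$-SPE from $v_0$. For $v\in V_i$, let $\lambda(v)$
be the infimum of $\mu_i(\plan{\bsigma}{h})$ over the histories $h$ from $v_0$
to $v$. Suffixes of planned plays are planned plays, so all planned plays are
$\lambda$-consistent. The continuation of $\bsigma$ after such a history $h$ is
therefore an $(i,\lambda,\mu_i(\plan{\bsigma}{h})+\epsilon)$-threat from $v$.
Taking the infimum over $h$ gives $\nego(\lambda)(v)\leq\lambda(v)+\epsilon$.
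Hence $\lambda^*\leq\lambda$, and $\plan{\bsigma}{v_0}$ is
$\lambda^*$-consistent.

\smallskip
\emph{From a fixed point to an equilibrium.}
Write $\lambda=\lambda^*$, and let $\xi$ be $\lambda$-consistent. For all $i$
and $u\in V_i$ with $\lambda(u)<+\infty$, steady negotiation provides an
$(i,\lambda,\alpha)$-threat $\btau^u$ from $u$ with
$\alpha\leq\lambda(u)+\epsilon$.

The profile $\bsigma$ follows $\xi$ until the first deviation. From then on it
marks a suffix $g$ of the current history, and prescribes $\btau^u(g)$, where
$u$ is the first vertex of $g$. Initially, $g$ is the edge of the first
deviation. When a further edge $vw$ is taken:
\begin{itemize}
\item if it is not a deviation, or if $u$ and $v$ belong to the same player and
$\lambda(u)\leq\lambda(v)$, then $g$ becomes $gw$;
\item otherwise $g$ becomes $vw$, and we speak of a \emph{reset}.
\end{itemize}
By induction, $g$ is compatible with $\btau^u_{-j}$, where $j$ controls $u$. So
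the planned play, which is a suffix of $\xi$ or equals $\plan{\btau^u}{g}$, is
always $\lambda$-consistent. In particular the current vertex $v$ satisfies
$\lambda(v)<+\infty$, so $\btau^v$ exists whenever it is called for.

Let $\eta$ extend a history $h$, with further deviations of player $i$ only. If
there is none, then $\mu_i(\eta)=\mu_i(\plan{\bsigma}{h})$. Otherwise the first
one is made from a vertex $v\in V_i$ of $\plan{\bsigma}{h}$. Just after it, the
marked suffix starts in some $u\in V_i$ with $\lambda(u)\leq\lambda(v)$. Each
later reset keeps $u$ in $V_i$ and strictly decreases $\lambda(u)$, so there are
finitely many. For the final $u$, a suffix of $\eta$ is compatible with
$\btau^u_{-i}$, and
\[
\mu_i(\eta)\leq\lambda(u)+\epsilon\leq\lambda(v)+\epsilon
\leq\mu_i(\plan{\bsigma}{h})+\epsilon.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm_code}}\label{pf_code}

\noindent\textbf{Theorem~\ref{thm_code}.} \emph{There is an
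$(i,\lambda,\alpha)$-threat from $v$ if and only if there is an
$(i,\lambda,\alpha)$-code with $v\in W$.}

\begin{proof}
\emph{From a threat to a code.}
Let $\btau$ be the threat, and $H$ the set of histories compatible with
$\btau_{-i}$. The sets $\Occ(\plan{\btau}{h})$, for $h\in H$, are good. Let $\F$
be their family and $W\ni v$ their union. If $u\in S\in\F$, then following the
planned play that defines $S$ up to $u$ gives a history $h$ such that
\begin{equation}\label{eq_inv}
h\in H,\qquad \last(h)=u,\qquad \Occ(\plan{\btau}{h})\subseteq S.
\end{equation}
If moreover $u\in V_i$ and $uw\in E$, then $hw\in H$, so $w\in W$. Thus the
announcement game on $\F$ is defined.

Prover plays it as follows. At the position $(S,u)$ chosen by Challenger, she
picks $h$ satisfying~\eqref{eq_inv}. From then on, she extends $h$ by each
vertex that Challenger accepts or deviates to. She always proposes $\btau(h)$,
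and after a deviation she announces $\Occ(\plan{\btau}{h})$. This
preserves~\eqref{eq_inv}, so her moves are legal. The histories $h$ grow into a
play compatible with $\btau_{-i}$, in which player $i$ gets at most $\alpha$.
The weights of the announcement game are the values of $\pi_i-\alpha$ along a
suffix of that play, with zeros inserted. Inserting zeros only brings averages
closer to $0$, so the limit inferior of their average is at most $0$.

Hence $\nu\leq0$ in Proposition~\ref{pptn_em}, and Prover has a memoryless
strategy keeping the limit superior at most $0$. Let $S_w$ be the set that it
announces at $w$, and $s_w(u)$ the vertex that it proposes at $(S_w,u)$. We have
already checked (C1). Given a cycle of the deviation graph through $(w,u)$,
Challenger can start at $(S_w,u)$ and repeat that cycle forever against this
strategy. Its weight is therefore at most $0$, which is (C2).

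\smallskip
\emph{From a code to a threat.}
For each $w\in W$, fix a good play $\rho^w$ with $\Occ(\rho^w)=S_w$. Time is
counted in edges. At time $n=0$, with $w=v$, and whenever a deviation of player
$i$ reaches a vertex $w$ at time $n$, the profile $\btau$ adopts a new plan:
\begin{quote}
follow $s_w$ for $n^2$ steps (the stick); then follow a suffix of $\rho^w$ that
starts in the vertex reached (the carrot).
\end{quote}
The plan stays in $S_w$. So that suffix exists, and by (C1) the next deviation
of player $i$ leads to $W$ again. After a deviation of another player, $\btau$
is arbitrary. After a history compatible with $\btau_{-i}$, the planned play has
the outcome of some $\rho^w$ and visits only vertices of $\rho^w$; it is
therefore good.

Let $\eta$ be a play compatible with $\btau_{-i}$. If it contains finitely many
deviations, it ends with a planned play, and $\mu_i(\eta)\leq\alpha$. Otherwise
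we claim that, for infinitely many $n$, the $n^2$ edges that follow time $n$ are
the projection of a path of the deviation graph. If infinitely many sticks are
completed, take their starting times. If not, then from some point on every
stick is interrupted by a deviation, and a whole suffix of $\eta$ is such a
projection.

By (C2), the weights of the finite paths of the deviation graph are bounded
above by a constant. For these $n$, the sum of $\pi_i-\alpha$ over the first
$n+n^2$ edges of $\eta$ is thus at most $O(n)$. Since $\mu_i$ is a limit
inferior, $\mu_i(\eta)\leq\alpha$.
\end{proof}

\section{Proof of Lemma~\ref{lm_plays}}\label{pf_plays}

\noindent\textbf{Lemma~\ref{lm_plays}.} \emph{Every play has a shape. A vector
$z$ is the outcome of a play of shape $(g,K)$ if and only if $L_K(z)$ holds for
some $(f^j)_j$.}

\begin{proof}
Given $\rho$, let $K=\Inf(\rho)$, and take a prefix that visits all of
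$\Occ(\rho)$ and ends in $K$. Cut it at the first visit of each vertex, and
erase the cycles within each of the at most $|V|$ pieces. This gives a suitable
$g$.

Let $\rho$ have shape $(g,K)$ and outcome $z$. For each $j$, choose longer and
longer prefixes along which the average of $\pi_j$ tends to $z_j$ and, by
compactness, the vector of edge frequencies converges. Its limit $f^j$ is
supported in $K$. It is a unit circulation, because the numbers of times a path
enters and leaves a vertex differ by at most one. Finally $\pi_k\cdot f^j$ is a
limit point of the averages of $\pi_k$, so it is at least $z_k$, with equality
for $k=j$.

Conversely, assume $L_K(z)$. Each $f^j$, being a circulation, is a combination
$\sum_c a_c\mathbf{1}_c$ of simple cycles of $K$ with $a_c\geq0$. Go
$\lfloor Na_c\rfloor$ times around each $c$, and link the cycles by paths of
bounded length in $K$. This gives a closed walk from $\last(g)$ whose edge
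frequencies tend to $f^j$ as $N\to\infty$.

Let $j_1,j_2,\dots$ enumerate the players cyclically. Choose such a closed walk
$C_m$ on which the average of each $\pi_k$ is within $1/m$ of
$\pi_k\cdot f^{j_m}$. Let $\rho$ follow $g$, and then the blocks
$C_1^{r_1},C_2^{r_2},\dots$, where $r_m$ is so large that block $m$ is at least
$m$ times as long as everything before it plus one copy of $C_{m+1}$. This play
has shape $(g,K)$. A prefix ending in block $m+1$ consists of whole copies of
$C_m$ and $C_{m+1}$, except for a fraction at most $1/m$ of its edges. Its
average for $\pi_k$ is thus at least $z_k-O(1/m)$. At the end of a block $m$
with $j_m=k$, that average is at most $z_k+O(1/m)$. Hence $\mu(\rho)=z$.
\end{proof}

\end{document}
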